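\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\title{A short proof of Erd\H{o}s's conjecture on\\ monochromatic triangle packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gruslys and Letzter proved, with computer assistance, that every red-blue
colouring of $K_n$ has $n^2/12-o(n^2)$ edge-disjoint monochromatic triangles,
as conjectured by Erd\H{o}s. We give a short proof that needs no computer. Its
main step is a weighted version of the argument for the Ramsey bound
$R(3,3)\le 6$. The same method also gives a short proof of their stability
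theorem.
\end{abstract}

\section{Introduction}

By Goodman's theorem \cite{goodman}, the number of monochromatic triangles in a
red-blue colouring of $K_n$ is asymptotically minimised when the blue edges form
a balanced complete bipartite graph. In this colouring all monochromatic
triangles are red and there are at most $n^2/4$ red edges, so at most $n^2/12$
monochromatic triangles can be pairwise edge-disjoint. Erd\H{o}s predicted that
no colouring does substantially worse.

\begin{conj}[Problem 14 in \cite{erdos}]\label{conj:erdos}
The minimum, over red-blue colourings of $K_n$, of the largest number of
edge-disjoint monochromatic triangles is $n^2/12+o(n^2)$.
\end{conj}

Erd\H{o}s, Faudree, Gould, Jacobson and Lehel \cite{efgjl} obtained the lower
bound $3n^2/55-o(n^2)$. Keevash and Sudakov \cite{ks} raised it to
$n^2/12.89-o(n^2)$ by passing to fractional packings and combining an averaging
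argument with a computer search. The case of a triangle-free colour class was
studied by Yuster \cite{yuster07} and settled by Tyomkyn \cite{tyomkyn}, again
with a computer.

The full conjecture was proved by Gruslys and Letzter \cite{gl}. Their proof
consists of a computer search through colourings on up to $22$ vertices, an
analysis of colourings close to a blow-up of the pentagon, and an induction for
colourings with an almost bipartite colour class. The last part depends on a
decomposition theorem from a second computer-assisted paper \cite{gl2}. We are
not aware of any other proof.

Here we prove their theorem without any of these ingredients.

\begin{thm}\label{thm:main}
In every red-blue colouring of $K_n$ one can find $n^2/12-o(n^2)$ monochromatic
triangles, no two of which share an edge.
\end{thm}

As in \cite{ks,tyomkyn,gl}, we use a theorem of Haxell and R\"odl \cite{hr} to
reduce to fractional packings. Beyond that, we need only linear programming
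duality and Mantel's theorem. The earlier proofs construct packings, whereas we
work with the dual objects, fractional covers.

With a little more work we also recover the stability theorem of \cite{gl}. A
graph is \emph{$k$-far from bipartite} if deleting at most $k$ edges cannot make
it bipartite.

\begin{thm}\label{thm:stability}
Given $\eps>0$, there are $\delta>0$ and $n_0$ with the following property. A
red-blue colouring of $K_n$, $n\ge n_0$, in which the red graph and the blue
graph are both $\eps n^2$-far from bipartite has at least $(1/12+\delta)n^2$
edge-disjoint monochromatic triangles.
\end{thm}

The next section reduces Theorem~\ref{thm:main} to a single lemma.

\section{Overview}\label{sec:overview}

\subsection{A reduction to fractional packings}

Let $G$ be a red-blue colouring of $K_n$, and let $\nu(G)$ be the largest number
of edge-disjoint monochromatic triangles in $G$. A \emph{fractional packing} of
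$G$ is a non-negative function $\omega$ on the monochromatic triangles such that
the \emph{load} $\omega(e):=\sum_{T\ni e}\omega(T)$ of each edge $e$ is at most
$1$. Let $\nu^*(G)$ be the maximum of $\sum_T\omega(T)$ over all fractional
packings. The theorem of Haxell and R\"odl, applied to each colour class, gives
the following.

\begin{thm}[Haxell and R\"odl \cite{hr}]\label{thm:hr}
For every $\eps>0$ and all sufficiently large $n$, every red-blue colouring $G$
of $K_n$ satisfies $\nu(G)\ge\nu^*(G)-\eps n^2$.
\end{thm}

Theorem~\ref{thm:main} is therefore a consequence of the next result.

\begin{thm}\label{thm:frac}
For every $n\ge1$, every red-blue colouring $G$ of $K_n$ satisfies
$\nu^*(G)\ge n(n-9)/12$.
\end{thm}

\subsection{Fractional covers}

A \emph{cover} of $G$ is a non-negative function $w$ on the edges such that
$w(T):=\sum_{e\in T}w(e)\ge1$ for every monochromatic triangle $T$. By linear
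programming duality, the minimum total weight of a cover is $\nu^*(G)$. Covers
and fractional packings of total weight $\nu^*(G)$ are called \emph{optimal}.

For a vertex $v$ and a set of vertices $A$, write
$w(v,A)=\sum_{z\in A\setminus\{v\}}w(vz)$. The \emph{weighted degree} of $v$ is
$w(v,V(G))$. The \emph{zero graph} of $w$ is the graph on $V(G)$ formed by the
edges of weight $0$, of either colour.

An optimal cover gives two lower bounds on $\nu^*(G)$. The first is useful when
some weighted degree is large.

\begin{obs}\label{obs:delete}
If $w$ is an optimal cover of $G$ and $v$ is a vertex, then
$\nu^*(G)\ge\nu^*(G-v)+w(v,V(G))$.
\end{obs}

\begin{proof}
The restriction of $w$ to $G-v$ is a cover of total weight
$\nu^*(G)-w(v,V(G))$.
\end{proof}

The second is useful when the zero graph has few edges. It is complementary
slackness, which was applied to triangle covers in this way by Krivelevich
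\cite{krivelevich} and Yuster \cite{yuster12} in work on Tuza's conjecture.

\begin{obs}\label{obs:slack}
Let $w$ be an optimal cover of $G$ with zero graph $Z$, and let $\omega$ be an
optimal fractional packing. Then $\omega(e)=1$ whenever $w(e)>0$, and $w(T)=1$
whenever $\omega(T)>0$. Moreover,
\begin{equation}\label{eq:slack}
3\nu^*(G)=\binom n2-e(Z)+\sum_{e\in E(Z)}\omega(e).
\end{equation}
\end{obs}

\begin{proof}
We have
\[
\nu^*(G)=\sum_T\omega(T)\le\sum_T\omega(T)w(T)=\sum_e w(e)\omega(e)
\le\sum_e w(e)=\nu^*(G).
\]
Both inequalities are thus equalities, which gives the first two assertions.
Then \eqref{eq:slack} follows from $3\nu^*(G)=\sum_e\omega(e)$.
\end{proof}

\subsection{A key lemma}

In the uncoloured setting of \cite{yuster12}, the zero graph is triangle-free by
the definition of a cover. In our setting it may contain triangles that use both
colours. The new ingredient in our proof is that such a triangle forces a large
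weighted degree.

\begin{lem}\label{lem:key}
Let $w$ be a cover of a red-blue colouring of $K_n$, with all weighted degrees
at most $\Delta$. If the zero graph of $w$ contains a triangle, then
$n\le6\Delta+5$.
\end{lem}

The case $\Delta=0$ is the statement $R(3,3)\le6$. With this lemma, one of the
two observations above always applies.

\begin{proof}[Proof of Theorem~\ref{thm:frac} using Lemma~\ref{lem:key}]
We use induction on $n$, the case $n=1$ being trivial. Let $w$ be an optimal
cover of $G$, and let $\Delta$ be its maximum weighted degree. If
$\Delta\ge(n-5)/6$, then Observation~\ref{obs:delete} and the induction
hypothesis give
\[
\nu^*(G)\ge\frac{(n-1)(n-10)}{12}+\frac{n-5}{6}=\frac{n(n-9)}{12}.
\]
Otherwise $n>6\Delta+5$, and the zero graph is triangle-free by
Lemma~\ref{lem:key}. By Mantel's theorem \cite{mantel} it has at most $n^2/4$
edges, so \eqref{eq:slack} gives
\[
\nu^*(G)\ge\frac13\left(\binom n2-\frac{n^2}{4}\right)
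=\frac{n(n-2)}{12}\ge\frac{n(n-9)}{12}.\qedhere
\]
\end{proof}

\subsection{Structure of the paper}

Lemma~\ref{lem:key} is proved in Section~\ref{sec:key}, and this completes the
proof of Theorem~\ref{thm:main}. Section~\ref{sec:stability} is needed only for
Theorem~\ref{thm:stability}. Section~\ref{sec:conc} contains some closing
remarks.

\section{Triangles of weight zero}\label{sec:key}

Throughout this section, $w$ is a cover of a red-blue colouring of $K_n$, with
all weighted degrees at most $\Delta$. As in the usual proof that $R(3,3)\le6$,
we bound the red and blue neighbourhoods of one vertex separately. The triangle
of weight zero takes care of one of them, and the following proposition takes
care of the other.

\begin{prop}\label{prop:red}
If $R$ is the red neighbourhood of a vertex $v$, then
$|R|\le3\Delta+w(v,R)+2$.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:red}}

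\begin{proof}
We may assume that $|R|\ge3$. Choose distinct $x,y\in R$ so that the triangle
$vxy$ has the least possible weight. Write
\[
a=w(vx),\qquad b=w(vy),\qquad c=w(xy),
\]
where $x$ and $y$ are named so that $a\le b$. For every
$z\in R\setminus\{x,y\}$, comparing $vxy$ with $vxz$ and with $vyz$ gives
\begin{equation}\label{eq:min}
b+c\le w(vz)+w(xz),\qquad a+c\le w(vz)+w(yz).
\end{equation}
We claim that there is $t\in[0,1]$ such that
\begin{equation}\label{eq:point}
1\le(1+t)\,w(vz)+(2-t)\,w(xz)+w(yz)
\qquad\text{for all }z\in R\setminus\{x,y\}.
\end{equation}
This suffices, because summing over $z$ yields
\[
|R|-2\le w(v,R)+t\Delta+(2-t)\Delta+\Delta=w(v,R)+3\Delta.
\]

If $xy$ is red, then $vxy$ is a red triangle, so $a+b+c\ge1$. Adding the two
inequalities in \eqref{eq:min} then gives \eqref{eq:point} with $t=1$.

Suppose that $xy$ is blue. Choose $t\in[0,1]$ with $b=t(b+c)$, so that
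$c=(1-t)(b+c)$. Since $(1-t)a\le(1-t)b=tc$, we also have $a\le t(a+c)$. Let
$z\in R\setminus\{x,y\}$. We consider three cases, using \eqref{eq:min} in each.
\begin{itemize}
\item If $xz$ is red, then $vxz$ is a red triangle, and
\[
1\le a+w(vz)+w(xz)\le(1+t)\,w(vz)+w(xz)+t\,w(yz).
\]
\item If $yz$ is red, then $vyz$ is a red triangle, and
\[
1\le b+w(vz)+w(yz)\le(1+t)\,w(vz)+t\,w(xz)+w(yz).
\]
\item If $xz$ and $yz$ are both blue, then $xyz$ is a blue triangle, and
\[
1\le c+w(xz)+w(yz)\le(1-t)\,w(vz)+(2-t)\,w(xz)+w(yz).
\]
\end{itemize}
As $0\le t\le1$, each of these implies \eqref{eq:point}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}

\begin{proof}
A triangle of weight zero is not monochromatic. After swapping the colours if
necessary, we may label it $vu_1u_2$, with $vu_1$ and $vu_2$ blue and $u_1u_2$
red. Let $R$ and $B$ be the red and blue neighbourhoods of $v$.

Let $z\in B\setminus\{u_1,u_2\}$. If $u_iz$ is blue for some $i$, then $vu_iz$
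is a blue triangle; otherwise $u_1u_2z$ is a red triangle. In either case the
edge opposite $z$ has weight zero, so $w(vz)+w(u_1z)+w(u_2z)\ge1$. Summing over
$z$, we obtain
\begin{equation}\label{eq:blue}
|B|\le w(v,B)+w(u_1,B)+w(u_2,B)+2.
\end{equation}
In particular, $|B|\le2\Delta+w(v,B)+2$. Together with
Proposition~\ref{prop:red}, this gives
\[
n=1+|R|+|B|\le5\Delta+w(v,R)+w(v,B)+5\le6\Delta+5.\qedhere
\]
\end{proof}

\section{Stability}\label{sec:stability}

To prove Theorem~\ref{thm:stability}, we need to know that the constant $6$ in
Lemma~\ref{lem:key} is not optimal.

\begin{lem}\label{lem:robust}
There is $\eta>0$ such that the following is true for all large $n$. If a cover
of a red-blue colouring of $K_n$ has all weighted degrees at most
$(1/6+\eta)n$, then its zero graph is triangle-free.
\end{lem}

We also use the Erd\H{o}s--Simonovits stability theorem \cite{simonovits} in the
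following form. If a triangle-free graph on $m$ vertices has $m^2/4-o(m^2)$
edges, then its vertices can be split into two sets of size $m/2+o(m)$ so that
all but $o(m^2)$ of the pairs between the two sets are edges.

We first deduce the theorem, and then prove the lemma.

\subsection{Proof of Theorem~\ref{thm:stability} using Lemma~\ref{lem:robust}}

\begin{proof}
Suppose that the theorem fails for some $\eps>0$. By Theorem~\ref{thm:hr}, there
is then a sequence of colourings $G$ of $K_n$, with $n\to\infty$, such that both
colour classes are $\eps n^2$-far from bipartite and
$\nu^*(G)\le n^2/12+o(n^2)$. Asymptotic notation refers to this sequence.

Delete vertices from $G$ one at a time, as follows. If the current colouring has
$i$ vertices, and some vertex has weighted degree greater than $(1/6+\eta)i$ in
some optimal cover of it, delete that vertex. Let $H$ be the colouring at which
the process stops, and let $m$ be its number of vertices. By
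Observation~\ref{obs:delete} and Theorem~\ref{thm:frac},
\begin{equation}\label{eq:process}
\nu^*(G)\ge\nu^*(H)+\Big(\frac16+\eta\Big)\sum_{i=m+1}^n i
\ge\frac{n^2}{12}-n+\frac\eta2\,(n^2-m^2).
\end{equation}
Hence $m=n-o(n)$.

Let $w$ and $\omega$ be an optimal cover and an optimal fractional packing of
$H$. By Lemma~\ref{lem:robust}, the zero graph $Z$ of $w$ is triangle-free, so
$e(Z)\le m^2/4$. Since $3\nu^*(H)\le m^2/4+o(n^2)$, equation \eqref{eq:slack}
for $H$ shows that
\[
e(Z)=m^2/4-o(n^2)\qquad\text{and}\qquad\sum_{e\in E(Z)}\omega(e)=o(n^2).
\]
So $V(H)$ has a partition into sets $X$ and $Y$ of size $n/2+o(n)$ such that all
but $o(n^2)$ of the edges between them lie in $Z$.

Call an edge $e$ \emph{heavy} if $w(e)\ge1$. By Observation~\ref{obs:slack}, a
heavy edge has load $1$, and every triangle $T$ through it with $\omega(T)>0$
has its other two edges in $Z$. The number of heavy edges is therefore at most
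$\sum_{e\in E(Z)}\omega(e)=o(n^2)$. Call a monochromatic triangle
\emph{crossing} if it meets both $X$ and $Y$. Such a triangle contains either a
heavy edge or an edge between $X$ and $Y$ that is not in $Z$. Thus there are
$o(n^3)$ crossing triangles.

Pick a vertex of $Y$ that lies in $o(n^2)$ crossing triangles, and let $X_1$ and
$X_2$ be its blue and red neighbourhoods in $X$, respectively. Then $X_1$ spans
$o(n^2)$ blue edges and $X_2$ spans $o(n^2)$ red edges. In the same way, split
$Y$ into a set $Y_1$ spanning $o(n^2)$ blue edges and a set $Y_2$ spanning
$o(n^2)$ red edges.

Consider the red paths $xyx'$ with $x,x'\in X_1$ and $y\in Y$. For each of them,
either $xx'$ is blue or $xyx'$ is a crossing triangle, so there are $o(n^3)$
such paths. By convexity, there are $o(n^2)$ red edges between $X_1$ and $Y$.
Symmetrically, there are $o(n^2)$ blue edges between $Y_2$ and $X$. It follows
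that $|X_1||Y_2|=o(n^2)$, and likewise $|X_2||Y_1|=o(n^2)$.

Swapping the colours if necessary, we may assume that $|X_1|\ge n/5$. Then
$|Y_2|=o(n)$, so $|Y_1|\ge n/5$, and so $|X_2|=o(n)$. Hence $X$ and $Y$ each
span $o(n^2)$ blue edges. As only $o(n)$ vertices were deleted, the blue graph
of $G$ can be made bipartite by removing $o(n^2)$ edges, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:robust}}

We use the following simple bounds.

\begin{prop}\label{prop:two}
Let $w$ be a cover with all weighted degrees at most $\Delta$. Let $p$ and $q$
be vertices, and let $A$ be a set of vertices that are joined to $p$ in red and
to $q$ in blue. Then
\begin{enumerate}
\item[\rm(a)] $\big(1-w(py)-w(qy)\big)(|A|-1)\le\Delta+w(p,A)+w(q,A)$ for every
$y\in A$;
\item[\rm(b)] $|A|\le\Delta+2w(p,A)+2w(q,A)+1$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $s(z)=w(pz)+w(qz)$. For distinct $y,z\in A$, one of the triangles $pyz$
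and $qyz$ is monochromatic, so $1\le w(yz)+s(y)+s(z)$. Summing over $z$ gives
(a). If $y$ minimises $s$ on $A$, then $1\le w(yz)+2s(z)$, and summing over $z$
gives (b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:robust}]
If the lemma fails, then there is a sequence of colourings of $K_n$, with
$n\to\infty$, each having a cover $w$ with a triangle of weight zero and with
all weighted degrees at most $\Delta=n/6+o(n)$. Define $v,u_1,u_2,R,B$ as in the
proof of Lemma~\ref{lem:key}, and put $\beta=w(u_1,R)+w(u_2,R)$. By
\eqref{eq:blue}, we have $|B|\le3\Delta-w(v,R)-\beta+2$, and therefore
\begin{equation}\label{eq:Rlarge}
|R|\ge3\Delta+w(v,R)+\beta-o(n).
\end{equation}
Comparing this with Proposition~\ref{prop:red}, we find that $\beta=o(n)$.

Let $A_i$ be the blue neighbourhood of $u_i$ in $R$, and write
$C_1=A_1\setminus A_2$ and $C_2=A_2\setminus A_1$. Every vertex
$z\in R\setminus(A_1\cup A_2)$ forms a red triangle with $u_1u_2$, so satisfies
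$w(u_1z)+w(u_2z)\ge1$. Hence there are at most $\beta=o(n)$ such vertices.
Proposition~\ref{prop:two}(b), with $\{p,q\}=\{u_1,u_2\}$, gives
\begin{equation}\label{eq:C}
|C_1|,|C_2|\le\Delta+o(n).
\end{equation}
With $(p,q)=(v,u_2)$, it gives
$|A_2|\le\Delta+2w(v,A_2)+o(n)\le2\Delta+w(v,A_2)+o(n)$. By \eqref{eq:Rlarge},
\[
|C_1|\ge|R|-|A_2|-o(n)\ge\Delta+w(v,C_1)-o(n).
\]
In view of \eqref{eq:C}, this means that $|C_1|=n/6+o(n)$ and $w(v,C_1)=o(n)$.
Since also $w(u_1,C_1)\le\beta=o(n)$, some $y\in C_1\subseteq A_1$ satisfies
$w(vy)+w(u_1y)=o(1)$. Now Proposition~\ref{prop:two}(a), with $(p,q)=(v,u_1)$,
gives $|A_1|\le\Delta+w(v,R)+o(n)$. Using \eqref{eq:C} once more, we conclude
that
\[
|R|\le|A_1|+|C_2|+o(n)\le2\Delta+w(v,R)+o(n),
\]
which contradicts \eqref{eq:Rlarge}.
\end{proof}

\section{Conclusion}\label{sec:conc}

On the way to Theorem~\ref{thm:main}, Gruslys and Letzter \cite{gl} proved the
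exact bound $3\nu^*(G)\ge\floor{(n-1)^2/4}$ for $n\ge26$. Our method gives this
bound for all sufficiently large $n$. Indeed, we may assume that
$\nu^*(G)\le n^2/12$, so the deletion process of Section~\ref{sec:stability}
stops with $m=n-o(n)$, by \eqref{eq:process}. Lemma~\ref{lem:robust}, Mantel's
theorem and \eqref{eq:slack} then give
\[
3\nu^*(H)\ge\binom m2-\floor{m^2/4}=\floor{(m-1)^2/4}.
\]
Restoring the vertex deleted from the colouring on $i$ vertices increases
$3\nu^*$ by more than $i/2$, which exceeds
$\floor{(i-1)^2/4}-\floor{(i-2)^2/4}$, and the bound follows. We have not tried
to recover the threshold $26$, or the description in \cite{gl} of the colourings
that attain or nearly attain this bound.

Jacobson conjectured (see \cite{efgjl}) that every red-blue colouring of $K_n$
has $n^2/20-o(n^2)$ edge-disjoint triangles that all have the same colour. It
would be interesting to know whether fractional covers are also useful for this
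problem, or for packing larger monochromatic cliques.

\end{document}
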